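\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Parn}{{\rm Par}_n}

\title[Termwise and quantitative saturation]{Termwise and quantitative saturation for Newell-Littlewood numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Min proved that the Newell-Littlewood numbers $N_{\lambda,\mu,\nu}$ are saturated when $|\lambda|+|\mu|+|\nu|$ is even. We prove that saturation holds term by term in the sum defining them, and that $N_{k\lambda,k\mu,k\nu}\le(3k-2)^dN_{\lambda,\mu,\nu}$, where $d$ is the degree of the left side in $k$. Both results come from rounding an arbitrary real hive on a M\"obius strip to an integral one, so that every edge label moves by less than $2$. The constant $2$ is optimal.
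\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

Write $\Parn$ for the set of partitions with at most $n$ nonzero parts, padded with zeros to length $n$. Let $|\lambda|$ be the sum of the parts of $\lambda$, let $c^\lambda_{\mu,\nu}$ be the Littlewood-Richardson coefficient, and let $\N=\{1,2,\dots\}$. The \textbf{Newell-Littlewood numbers} are
\begin{equation}\label{eq:NL}
N_{\lambda,\mu,\nu}=\sum_{\alpha,\beta,\gamma\in\Parn}c^\lambda_{\beta,\gamma}\,c^\mu_{\gamma,\alpha}\,c^\nu_{\alpha,\beta}.
\end{equation}
They are the tensor product multiplicities of orthogonal and symplectic groups of large rank. They vanish if $|\lambda|+|\mu|+|\nu|$ is odd, and they reduce to $c^\lambda_{\mu,\nu}$ if $|\lambda|=|\mu|+|\nu|$.

A.~Knutson and T.~Tao \cite{KT} showed that $c^{k\lambda}_{k\mu,k\nu}>0$ implies $c^\lambda_{\mu,\nu}>0$. For the other classical groups, saturation up to a factor $4$ is due to M.~Kapovich and J.~J.~Millson \cite{KM}, and up to a factor $2$ to P.~Belkale and S.~Kumar \cite{BK} and S.~V.~Sam \cite{Sam}. S.~Gao, G.~Orelowitz and A.~Yong \cite{GOY} conjectured that the numbers \eqref{eq:NL} need no factor, and J.~Min confirmed this.

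\begin{theorem}[{\cite[Theorem 1.2]{Min}}]\label{thm:Min}
If $|\lambda|+|\mu|+|\nu|$ is even and $N_{k\lambda,k\mu,k\nu}>0$ for some $k\in\N$, then $N_{\lambda,\mu,\nu}>0$.
\end{theorem}

A recent preprint of OpenAI \cite{OAI} extends this to saturation for ${\rm Spin}_{2n}\C$, with no restriction on the rank. These are existence theorems. They give only $N_{\lambda,\mu,\nu}\ge1$, however large $N_{k\lambda,k\mu,k\nu}$ may be, and they do not say where the nonzero terms of \eqref{eq:NL} are.

\subsection{Main results}

We strengthen Theorem~\ref{thm:Min} in both respects. The function $k\mapsto N_{k\lambda,k\mu,k\nu}$ is a quasi-polynomial. Let $d=d(\lambda,\mu,\nu)$ be its degree, with $d=0$ if it vanishes identically. One always has $d\le\frac32n(n-1)$; see \cite{King} or Subsection~\ref{sub:NL}.

\begin{theorem}[Quantitative saturation]\label{thm:count}
Let $\lambda,\mu,\nu\in\Parn$ with $|\lambda|+|\mu|+|\nu|$ even. Then for every $k\in\N$,
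\[
N_{\lambda,\mu,\nu}\ \ge\ \frac{N_{k\lambda,k\mu,k\nu}}{(3k-2)^{d}}.
\]
\end{theorem}

\begin{theorem}[Termwise saturation]\label{thm:term}
Let $\lambda,\mu,\nu,\alpha,\beta,\gamma\in\Parn$ satisfy $c^\lambda_{\beta,\gamma}c^\mu_{\gamma,\alpha}c^\nu_{\alpha,\beta}>0$. Let $k>0$ be a real number such that $(|\lambda|+|\mu|+|\nu|)/k$ is not an odd integer. Then one can replace each of the $6n$ parts $x$ by $\lfloor x/k\rfloor$ or $\lceil x/k\rceil$ so as to obtain partitions $\lambda',\mu',\nu',\alpha',\beta',\gamma'$ with
\[
c^{\lambda'}_{\beta',\gamma'}\,c^{\mu'}_{\gamma',\alpha'}\,c^{\nu'}_{\alpha',\beta'}>0.
\]
\end{theorem}

Each of the two theorems implies Theorem~\ref{thm:Min}. In Theorem~\ref{thm:term} the parts of $\lambda,\mu,\nu$ need not be divisible by $k$. The direction of rounding matters. For instance, let $\lambda=\mu=(4,4)$, $\nu=(4,2,2)$, $\alpha=\beta=\gamma=(3,1)$ and $k=2$. Then $\alpha'=\beta'=\gamma'=(1,1)$ works and $\alpha'=\beta'=\gamma'=(2,0)$ does not.

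Both theorems follow from Theorem~\ref{thm:round}, which rounds a whole hive and moves every edge label by less than $2$, whatever the value of $n$. Proposition~\ref{prop:sharp} shows that no smaller constant works. The closest earlier result we know is due to A.~V.~Karzanov \cite{Kar}. He showed that a single real hive can be made integral while keeping its integral boundary labels and its integral unit triangles.

Write $l(\mu)$ for the number of nonzero parts of $\mu$. By \cite[Theorem 3.1]{Koike}, $N_{\lambda,\mu,\nu}$ is the multiplicity $c^\lambda_{\mu,\nu}(G)$ of $V_\lambda$ in $V_\mu\otimes V_\nu$ for an orthogonal or symplectic group $G$ of rank greater than $l(\mu)+l(\nu)$. So Theorem~\ref{thm:count} gives the following, which to our knowledge is new even for ${\rm GL}_n\C$.

\begin{corollary}
Let $\lambda,\mu,\nu\in\Parn$ with $|\lambda|+|\mu|+|\nu|$ even. Let $G={\rm GL}_n\C$, or let $G$ be one of ${\rm SO}_{2n+1}\C$, ${\rm Sp}_{2n}\C$, ${\rm SO}_{2n}\C$ with $l(\mu)+l(\nu)<n$. Then
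$c^{k\lambda}_{k\mu,k\nu}(G)\le(3k-2)^d\,c^\lambda_{\mu,\nu}(G)$ for all $k\in\N$.
\end{corollary}

The exponent $d$ in Theorem~\ref{thm:count} is optimal. In fact no factor smaller than $k^d$ can work, because $N_{km\lambda,km\mu,km\nu}/N_{m\lambda,m\mu,m\nu}\to k^d$ as $m\to\infty$ whenever $N_{\lambda,\mu,\nu}>0$. It is conjectured that the quasi-polynomial has nonnegative coefficients \cite{KTT,DM,King}, and this would give exactly the factor $k^d$ for odd $k$. We obtain that consequence up to a factor $3^d$. We do not know whether $3k-2$ can be lowered to $k$.

\subsection{Overview}

Section~\ref{sec:hives} recalls hives. It also shows that a hive is determined, up to a bounded error in its labels, by the places where its supporting planes of integral slope touch it. In Section~\ref{sec:mob} we glue three hives into a M\"obius strip, state the rounding theorem, and deduce Theorems~\ref{thm:count} and~\ref{thm:term}.

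In Section~\ref{sec:extreme} we simplify a hive without losing any of those points of contact. The operation is the \emph{molting} of \cite{KT}, in the hive form of A.~S.~Buch \cite{Buch}. As in \cite{Kar,Min}, it is applied only to the non-integral part.

In Section~\ref{sec:loops} the remaining non-integral part is shown to consist of one-sided loops. The idea that two such loops must cross, and can be broken together at the crossing, is Min's \cite{Min}. We need only an infinitesimal version of it. No theorem of \cite{Min} or \cite{OAI} is used.

\section{Hives}\label{sec:hives}

\subsection{Littlewood-Richardson coefficients}

Draw $\Z^2$ with its two basis vectors of unit length, the second at $120^\circ$ counterclockwise from the first. It is then the vertex set of the grid of unit equilateral triangles. Direct the edges of the grid along $(1,0)$, $(0,1)$ and $(1,1)$. Let
\[
T=\{(a,b)\in\Z^2\mid 0\le b\le a\le n\}.
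\]
We also write $T$ for the solid triangle that this set spans. For $f:T\to\R$, the \textbf{label} $f(e)$ of an edge $e$ is the value at its head minus the value at its tail.

A \textbf{rhombus} is a union of two adjacent unit triangles. Its \textbf{slack} is the sum of $f$ at the obtuse vertices minus the sum at the acute vertices. A \textbf{hive} is a function $f:T\to\R$ with $f(0,0)=0$ and all slacks nonnegative. Explicitly, whenever the points involved lie in $T$,
\begin{gather}
f(a,b)+f(a+1,b+1)\ge f(a+1,b)+f(a,b+1),\label{eq:square}\\
f(z+(1,1))-f(z)\ge f(z'+(1,1))-f(z')\label{eq:diag}
\end{gather}
for $z'-z\in\{(1,0),(0,1)\}$. The hive has \textbf{type} $(\beta,\gamma;\lambda)$, where for $1\le i\le n$
\begin{gather*}
\beta_i=f(i,0)-f(i-1,0),\qquad \gamma_i=f(n,i)-f(n,i-1),\\
\lambda_i=f(i,i)-f(i-1,i-1).
\end{gather*}
These three sequences are weakly decreasing.

\begin{theorem}[\cite{KT}; see also \cite{Buch}]\label{thm:LR}
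For $\beta,\gamma,\lambda\in\Parn$, the number of integer-valued hives of type $(\beta,\gamma;\lambda)$ is $c^\lambda_{\beta,\gamma}$.
\end{theorem}

\subsection{Tiles}\label{sub:tiles}

Extend a hive $f$ affinely over each unit triangle. The extension is concave. Its maximal domains of affinity are the \textbf{tiles} of $f$. A rhombus has slack zero exactly when it lies in a tile.

The tiles are the projections of the upper facets of the convex polyhedron under the graph of $f$. Hence a \textbf{side} of a tile is either a full side of exactly one other tile, or lies in the boundary of $T$. In the latter case it corresponds to a maximal run of equal entries of $\beta$, $\gamma$ or $\lambda$.

If we allow sides of length zero, a tile is a hexagon with all angles $120^\circ$. Since it closes up, its side lengths in cyclic order have the form
\begin{equation}\label{eq:hex}
t+r_1,\quad r_3,\quad t+r_2,\quad r_1,\quad t+r_3,\quad r_2\qquad(t,r_i\in\Z_{\ge0}).
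\end{equation}
The sides of lengths $t+r_i$ and $r_i$ are parallel, and we say that they have direction $i$. A side of length zero is an acute corner. From now on, ``side'' means a side of positive length.

Parallel edges in a tile have the same label. Call a side, or a direction in a tile, \textbf{integral} if this label is an integer, and \textbf{fractional} otherwise. One of the three labels in a tile is the sum of the other two. So either all three directions are integral, and we call the tile \textbf{integral}, or at least two are fractional, and we call the tile \textbf{fractional}.

\subsection{Integral slopes}

For $v\in T$, let $S_f(v)$ be the set of linear forms $p:\Z^2\to\Z$ such that $f-p$ attains its maximum over $T$ at $v$. In the language of honeycombs, $S_f(v)$ is the set of lattice points in the closed region dual to $v$. It may be empty.

\begin{lemma}\label{lem:prox}
Let $f,g$ be hives with $S_f(v)\subseteq S_g(v)$ for all $v\in T$. If $v,v',v''$ are the vertices of a unit triangle, in any order, then
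\begin{equation}\label{eq:prox}
g(v'')-g(v)\le\lceil f(v')-f(v)\rceil+\lceil f(v'')-f(v')\rceil.
\end{equation}
In particular $|g(e)-f(e)|<2$ for every edge $e$.
\end{lemma}

\begin{proof}
Take new coordinates $(a,b)$ in which $v=(0,0)$, $v'=(1,0)$ and $v''=(1,1)$. The new basis vectors again meet at $120^\circ$, so \eqref{eq:square} and \eqref{eq:diag} keep their form. The triangle $T$ is cut out by one inequality on each of $a$, $b$ and $a-b$. It is therefore closed under the coordinatewise minimum $\wedge$ and maximum $\vee$.

Put $p(a,b)=\lceil f(v')-f(v)\rceil a+\lceil f(v'')-f(v')\rceil b$ and $F=f-p$. By concavity, $f$ lies below the affine function that agrees with it at $v,v',v''$. Hence $F(z)\le F(0)$ for all $z\ge0$ in $T$. Let $w$ maximize $F$. Summing \eqref{eq:square} over a rectangle gives
\[
F(w\wedge0)-F(w)\ \ge\ F(0)-F(w\vee0)\ \ge\ 0.
\]
So we may assume $w\le0$. Then $p\in S_f(w)\subseteq S_g(w)$.

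Of the two L-shaped increasing paths from $w$ to $0$, at least one satisfies the inequality on $a-b$ throughout. For each $z$ on this path, both $z$ and $z+(1,1)$ lie between $w$ and $(1,1)$, and so they lie in $T$. Applying \eqref{eq:diag} along the path, we get
\[
g(1,1)-g(0,0)\le g(w+(1,1))-g(w)\le p(1,1).
\]
This is \eqref{eq:prox}. Its right side is less than $f(v'')-f(v)+2$. Exchanging $v$ and $v''$ gives the last assertion.
\end{proof}

\section{M\"obius hives}\label{sec:mob}

\subsection{Definition of M\"obius hives}

A \textbf{M\"obius hive} is a triple $h=(h_1,h_2,h_3)$ of hives of types
\[
(\beta,\gamma;\lambda),\qquad(\gamma,\alpha;\mu),\qquad(\alpha,\beta;\nu),
\]
where the six sequences have nonnegative real entries. These $6n$ entries are the \textbf{parts} of $h$, and $(\lambda,\mu,\nu)$ is its \textbf{boundary}. We call $h$ \textbf{integral} if all its values are integers. By Theorem~\ref{thm:LR}, $N_{\lambda,\mu,\nu}$ counts the integral M\"obius hives with boundary $(\lambda,\mu,\nu)$. This is essentially the hive model of \cite{King}, and it is dual to the M\"obius honeycombs of \cite{Min}. Put
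\[
\sigma(h)=|\alpha|+|\beta|+|\gamma|=\tfrac12\bigl(|\lambda|+|\mu|+|\nu|\bigr).
\]

Let $h_j$ live on a copy $T_j$ of $T$, and glue $(n,i)\in T_j$ to $(i,0)\in T_{j+1}$, with indices modulo $3$. The gluing respects the directions and labels of edges. By Subsection~\ref{sub:tiles}, it also matches sides of tiles with sides of tiles.

The result is a M\"obius strip. The glued edges carry $\alpha,\beta,\gamma$ and form a closed curve, the \textbf{seam}. The edges that carry $\lambda,\mu,\nu$ are the \textbf{outer} edges, and they form the boundary circle. Attaching a disc $D$ along this circle gives the projective plane $\R\mathbb P^2$.

\subsection{The rounding theorem}

Given a M\"obius hive $h$, let $P(h)$ be the set of M\"obius hives $g$ such that:
\begin{itemize}
\item[(P1)] for each part $x$ of $h$, the corresponding part of $g$ lies in $[\lfloor x\rfloor,\lceil x\rceil]$;
\item[(P2)] $S_{h_j}(v)\subseteq S_{g_j}(v)$ for all $j$ and all $v\in T$.
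\end{itemize}
Clearly $h\in P(h)$, and
\begin{equation}\label{eq:trans}
g\in P(h)\quad\Rightarrow\quad P(g)\subseteq P(h).
\end{equation}
Condition (P2) amounts to the finitely many inequalities
\begin{equation}\label{eq:finite}
g_j(w)-g_j(v)\le\min\{p(w-v)\mid p\in S_{h_j}(v)\},
\end{equation}
where $v,w\in T$ and $S_{h_j}(v)\ne\emptyset$. The minimum exists, since it is taken over integers that are at least $h_j(w)-h_j(v)$. By Lemma~\ref{lem:prox}, $P(h)$ is bounded. So it is a convex polytope.

\begin{theorem}\label{thm:round}
Let $h$ be a M\"obius hive with $\sigma(h)\notin\Z+\frac12$. Then $P(h)$ contains an integral M\"obius hive $g$ such that $\sigma(g)$ is the integer nearest to $\sigma(h)$. In particular:
\begin{itemize}
\item each part of $g$ is the floor or the ceiling of the corresponding part of $h$;
\item $|g(e)-h(e)|<2$ for every edge $e$.
\end{itemize}
\end{theorem}

The two bullets follow from (P1) and Lemma~\ref{lem:prox}. The existence of $g$ is proved in Subsection~\ref{sub:proof}.

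\subsection{Newell-Littlewood numbers}\label{sub:NL}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
By Theorem~\ref{thm:LR}, the six partitions are the parts of an integral M\"obius hive $h$. Apply Theorem~\ref{thm:round} to $h/k$, and then Theorem~\ref{thm:LR} to the three resulting hives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\mathcal P$ be the rational polytope of M\"obius hives with boundary $(\lambda,\mu,\nu)$. Let $\mathcal P_k$ be the set of its points with all values in $\frac1k\Z$, so that $|\mathcal P_k|=N_{k\lambda,k\mu,k\nu}$. We may assume $\mathcal P\neq\emptyset$. By Ehrhart's theorem, $d=\dim\mathcal P$. The boundary determines $|\alpha|,|\beta|,|\gamma|$, so
\[
d\le3\tbinom{n-1}2+3(n-1)=\tfrac32n(n-1).
\]

By Theorem~\ref{thm:round}, for each $h\in\mathcal P_k$ the polytope $P(h)$ contains some $g\in\mathcal P_1$. Fix $g\in\mathcal P_1$. It suffices to show that at most $(3k-2)^d$ elements $h\in\mathcal P_k$ satisfy $g\in P(h)$.

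For such an $h$, put $u=h_j-g_j$. Since $g$ is integral, \eqref{eq:prox} says that
\[
\lceil u(v')-u(v)\rceil+\lceil u(v'')-u(v')\rceil\ge0
\]
for every ordering of the vertices of a unit triangle. Name the vertices so that $x=u(v')-u(v)\ge0$, and put $z=u(v'')-u(v)$. The orderings $(v',v,v'')$ and $(v'',v',v)$ give $\lceil z\rceil\ge\lfloor x\rfloor$ and $\lceil x-z\rceil\ge\lfloor x\rfloor$. Hence
\[
-1<z<1+x-\lfloor x\rfloor\le2-\tfrac1k .
\]
Thus, once $h_j$ is known at two vertices of a unit triangle, at most $3k-2$ values are possible at the third.

List the points of $T_1,T_2,T_3$ in order of increasing $a-b$. The values at points with $a=b$ are fixed by the boundary. Every other point $(a,b)$ forms a unit triangle with the earlier points $(a-1,b)$ and $(a,b+1)$. On the affine span of $\mathcal P$, all but $d$ of the coordinates in this list are affine functions of the preceding ones. So there are at most $(3k-2)^d$ possibilities for $h$.
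\end{proof}

\section{Extreme M\"obius hives}\label{sec:extreme}

\subsection{Variations}

A \textbf{variation} is a triple $\delta$ of functions $\delta_j:T_j\to\R$ that vanish at $(0,0)$ and whose labels agree on glued edges. Let $\sigma(\delta)$ be the sum of its seam labels. The sum of its outer labels is then $2\sigma(\delta)$. We call $\delta$ \textbf{admissible} at a M\"obius hive $h$ if:
\begin{itemize}
\item[(A1)] $\delta$ has nonnegative slack on every rhombus contained in a tile of $h$;
\item[(A2)] the labels of $\delta$ vanish on every integral side and throughout every integral tile of $h$.
\end{itemize}

\begin{lemma}\label{lem:adm}
If $\delta$ is admissible at $h$, then $h+\epsilon\delta\in P(h)$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Only the inequalities that are tight at $h$ need to be checked. For rhombi this is (A1). By (A2) the integer parts of $h$ do not move, which gives (P1) and the nonnegativity of the parts.

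Suppose that \eqref{eq:finite} is tight at $h$, and let $p$ attain the minimum. Then $v$ and $w$ both lie in the set where $h_j-p$ is maximal. This set is a tile, a side or a point. In the first two cases it is integral, because its labels are those of $p$. So $\delta_j(v)=\delta_j(w)$.
\end{proof}

\subsection{Molting}

Call $h$ \textbf{thin} if no fractional tile has six sides and every fractional side has length one.

\begin{lemma}\label{lem:molt}
If $h$ is not thin, then there is a nonzero admissible variation $\delta$ with nonnegative values that vanishes at all corners of tiles. In particular $\sigma(\delta)=0$, and $\delta$ moves a part only if that part is non-integral and is repeated within its sequence.
\end{lemma}

\begin{proof}
We begin with a claim. Let $F$ be a tile. Let $Z$ be the union of some closed sides and some acute corners of $F$, where no two of the chosen sides meet at an acute corner. Then the indicator function of $F\setminus Z$ has nonnegative slack on every rhombus in $F$.

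Indeed, suppose that an obtuse vertex of the rhombus lies in $Z$. It is not an acute corner of $F$, so it lies on a chosen side. The rhombus has an angle of $120^\circ$ there, so one of its two edges at this vertex runs along that side and ends at an acute vertex in $Z$. If both obtuse vertices led in this way to the same acute vertex, two chosen sides would meet there at $60^\circ$. So $Z$ contains at least as many acute vertices as obtuse ones. This proves the claim.

If some fractional tile has six sides, take $Z$ to be its boundary. Let $\delta$ be $1$ at its interior grid points, of which there is at least one, and $0$ elsewhere.

Otherwise, let $m\ge2$ be the greatest length of a fractional side, and \emph{mark} all fractional sides of length $m$. Put $\delta=1$ at the grid points in the relative interior of a marked side, and $\delta=0$ at all other grid points on sides. This is consistent across the seam. We extend $\delta$ to each tile $F$ so that (A1) holds.

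$\bullet$ \emph{$F$ has no marked side.} Put $\delta=0$ on $F$. This case includes all integral tiles, so (A2) holds.

$\bullet$ \emph{$F$ has a marked side, and $t=0$ in \eqref{eq:hex}.} Then $F$ is a parallelogram, and its marked sides come in opposite pairs. For each marked pair, apply the claim with $Z$ the union of the other two sides. Let $\delta$ be the sum of these one or two indicator functions.

$\bullet$ \emph{$F$ has a marked side, and $t>0$.} Call the sides of lengths $t+r_i$ \emph{long}. Parallel sides have the same label, so by the maximality of $m$ only long sides can be marked. Let $Z$ be the union of the unmarked sides and the acute corners. By \eqref{eq:hex}, $Z$ contains every corner, so the indicator function of $F\setminus Z$ has the required boundary values.

It remains to check the hypothesis of the claim. Consider an acute corner, say $r_3=0$, where the long sides of directions $1$ and $2$ meet. If neither is marked, then the long side of direction $3$ is marked, and so $t=m$. But one of the directions $1,2$ is fractional, and its long side has length at least $t$. That side is then marked, a contradiction.
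\end{proof}

Call $h$ \textbf{extreme} if it is thin and there is no variation $\delta\neq0$ with $\sigma(\delta)=0$ such that both $\delta$ and $-\delta$ are admissible at $h$. Put
\[
Q(h)=\{g\in P(h)\mid\sigma(g)=\sigma(h)\}.
\]

\begin{lemma}\label{lem:extreme}
Let $h$ be a M\"obius hive.
\begin{enumerate}
\item $Q(h)$ contains an extreme M\"obius hive.
\item Suppose that, within each of the six sequences of $h$, the non-integral parts have distinct floors. Then the maximum and the minimum of any given part over $Q(h)$ are attained at extreme M\"obius hives.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q'$ be $Q(h)$ in case (1). In case (2), let it be the face of $Q(h)$ on which the given part is maximal, respectively minimal. Choose a vertex $g$ of $Q'$ that maximizes the sum of all values over $Q'$.

Suppose that $g$ is not thin, and take $\delta$ from Lemma~\ref{lem:molt}. By Lemma~\ref{lem:adm} and \eqref{eq:trans}, $g+\epsilon\delta\in Q(h)$ for small $\epsilon>0$. In case (2), (P1) shows that no non-integral part of $g$ is repeated within its sequence, so $\delta$ moves no part. In both cases $g+\epsilon\delta$ lies in $Q'$ and has a larger sum, a contradiction.

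So $g$ is thin. It is also a vertex of $Q(h)$, so it is extreme by Lemma~\ref{lem:adm} and \eqref{eq:trans}.
\end{proof}

\section{Loops in the projective plane}\label{sec:loops}

\subsection{The graph of fractional sides}

Throughout this subsection $h$ is thin.

\begin{lemma}\label{lem:types}
Every fractional tile of $h$ is one of the following:
\begin{itemize}
\item a \textbf{fork}: a unit triangle with three fractional sides;
\item a \textbf{strip}: a tile with one integral direction and exactly two fractional sides;
\item a \textbf{crossing}: a single rhombus with four fractional sides.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq:hex} we have $t+r_i\le1$ for each fractional direction $i$. Suppose that all three directions are fractional. Then $t=1$ gives a fork, and $t=0$ gives a crossing because the tile does not have six sides.

Suppose instead that direction $3$ is integral. If $t=1$, then $r_1=r_2=0$ and the tile is a strip. If $t=0$ and $r_1+r_2=1$, it is again a strip. If $t=0$ and $r_1=r_2=1$, then $r_3=0$ and the tile is a crossing.
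\end{proof}

Define a graph $\Gamma$ whose edges are the fractional sides of $h$. It has one node for each fork, one for each strip, and one for the disc $D$. Each of these nodes is incident to the fractional sides on the boundary of its region. Each crossing gives two nodes, one for each pair of opposite sides. Then every edge has two ends, and every node other than $D$ has degree at least $2$.

Orient the boundary of each tile counterclockwise in its triangle, and orient the boundary of $D$ along the outer edges. For an edge $e$ at a node $X$, let $\varepsilon(X,e)$ be $1$ if the direction of $e$ agrees with this orientation, and $-1$ if not. The counterclockwise boundary of $T$ follows the seam edges and opposes the outer edges. Therefore
\begin{equation}\label{eq:signs}
\text{the two signs of $e$ are equal exactly when $e$ lies on the seam.}
\end{equation}
For a real function $x$ on the edges of $\Gamma$, put
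\[
\partial x(X)=\sum_{e\text{ at }X}\varepsilon(X,e)\,x(e).
\]
The signed labels of $h$ around a tile add up to zero, and opposite sides of a crossing have equal labels and opposite signs. So the labels of $h$ satisfy
\begin{equation}\label{eq:int}
\partial h(X)\in\Z\quad(X\ne D),\qquad\partial h(D)\in2\sigma(h)+\Z.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $x$ be a real function on the edges of $\Gamma$.
\begin{enumerate}
\item If $\partial x(X)=0$ for all $X\neq D$, then there is a variation $\delta$, with labels $x$ on the fractional sides, such that both $\delta$ and $-\delta$ are admissible.
\item Let $X_1,X_2$ be the nodes of one crossing. Suppose that $\partial x(X)=0$ for all $X\notin\{D,X_1,X_2\}$, and that $\partial x(X_1)+\partial x(X_2)=0$. Then there is a variation $\delta$, with labels $x$ on the fractional sides, such that at least one of $\delta$ and $-\delta$ is admissible.
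\end{enumerate}
In both cases $2\sigma(\delta)=\partial x(D)$.
\end{lemma}

\begin{proof}
Extend $x$ by zero to the integral sides. In case (1), the resulting labels on the boundary of each tile are those of a linear function. For an integral tile, take the zero function. For a fork or a crossing, this is exactly what the equations at its nodes say. For a strip, take the linear function that vanishes in the integral direction and has the prescribed label on one fractional side; the equation at the node gives the label on the other.

Label the edges inside each tile by this linear function. The signed labels now add up to zero around every unit triangle, so they come from a variation $\delta$. It is affine on each tile and satisfies (A2).

In case (2), do the same away from the given crossing. The four signed labels around that crossing add up to zero, so they determine a label on its short diagonal. We again get a variation, and (A1) is an equality on every rhombus in a tile except this one. One of the two signs makes its slack nonnegative.

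Finally, $\partial x(D)$ is the sum of the outer labels of $\delta$.
\end{proof}

\subsection{One-sided loops}

\begin{proposition}\label{prop:cycles}
Let $h$ be extreme, with $\sigma(h)\in\Z$. Discard the node $D$ if it is isolated. Then $\Gamma$ is a disjoint union of an even number of cycles. Each cycle contains an odd number of seam edges, and each fractional side has its label in $\Z+\frac12$.
\end{proposition}

\begin{proof}
By \eqref{eq:int}, $D$ cannot have degree one. So every node has degree at least $2$. By Lemma~\ref{lem:extend}(1) and the definition of extreme, the system $\partial x=0$ has only the zero solution. Hence there are at most as many edges as nodes. It follows that every node has degree $2$, so $\Gamma$ is a disjoint union of cycles.

Traverse one cycle as $X_0,e_1,X_1,\dots,e_l,X_l=X_0$, and put $y_i=\varepsilon(X_i,e_i)x(e_i)$. By \eqref{eq:signs}, the equation $\partial x(X_i)=0$ reads $y_{i+1}=-y_i$ if $e_{i+1}$ is on the seam, and $y_{i+1}=y_i$ otherwise. Since there is no nonzero solution, the cycle contains an odd number of seam edges.

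By \eqref{eq:int}, the labels of $h$ satisfy the same equations modulo $\Z$. Going once around the cycle gives $2h(e_i)\in\Z$. Finally, the seam labels add up to the integer $\sigma(h)$. So the number of fractional seam edges is even, and hence so is the number of cycles.
\end{proof}

\subsection{Breaking two loops}

\begin{proposition}\label{prop:break}
Let $h$ be extreme and not integral, with $\sigma(h)\in\Z$. Then $Q(h)$ contains an extreme M\"obius hive with fewer non-integral parts than $h$.
\end{proposition}

\begin{proof}
Since $h$ is not integral, it has a fractional tile, and so $\Gamma$ has an edge. By Proposition~\ref{prop:cycles}, $\Gamma$ has two distinct cycles $C_1$ and $C_2$. Draw each as a closed curve in $\R\mathbb P^2$, by joining the midpoints of consecutive sides through the interior of the tile or disc between them.

Each curve crosses the seam transversally an odd number of times. So each represents the nonzero class of $H_1(\R\mathbb P^2;\Z/2\Z)$. This class has self-intersection $1$, so the two curves meet. They can meet only inside a crossing that has one node $X_1$ on $C_1$ and the other node $X_2$ on $C_2$.

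The system $\partial x=0$ has as many equations as unknowns, and only the zero solution. Replace the equations at $X_1$ and $X_2$ by their sum. The new system has a solution $x\ne0$, and necessarily $\partial x(X_1)\neq0$. So $x$ is nonzero on some edge of $C_1$. The equations at the other nodes of $C_1$ make $|x|$ constant along $C_1$. In particular $x(e)\ne0$ for some seam edge $e$ of $C_1$.

By Lemmas~\ref{lem:extend}(2) and~\ref{lem:adm}, the part carried by $e$ is not constant on $Q(h)$. The non-integral parts of $h$ lie in $\Z+\frac12$, and within each sequence they are distinct because $h$ is thin. So Lemma~\ref{lem:extreme}(2) applies, and it gives an extreme $g\in Q(h)$ with $g(e)\neq h(e)$.

By Proposition~\ref{prop:cycles}, $g(e)\in\frac12\Z$. By (P1), $|g(e)-h(e)|\le\frac12$. Hence $g(e)\in\Z$. Also by (P1), every part that is an integer in $h$ is unchanged in $g$.
\end{proof}

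\subsection{Proof of the rounding theorem}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $s$ be the integer with $|\sigma(h)-s|<\frac12$. Choose $g\in P(h)$ with $|\sigma(g)-s|$ minimal. By Lemma~\ref{lem:extreme}(1) and \eqref{eq:trans}, we may take $g$ to be extreme.

Suppose that $\sigma(g)\neq s$. Then $2\sigma(g)\notin\Z$, so the node $D$ in the graph of $g$ is not isolated. All other nodes have degree at least $2$, so there are fewer of them than there are edges. Lemma~\ref{lem:extend}(1) now gives a variation $\delta\neq0$ such that $\delta$ and $-\delta$ are both admissible at $g$. Since $g$ is extreme, $\sigma(\delta)\ne0$. By Lemma~\ref{lem:adm} we can move $\sigma$ closer to $s$ inside $P(h)$, a contradiction.

So $\sigma(g)=s$. Apply Proposition~\ref{prop:break} as long as the current M\"obius hive is not integral. The process stops after at most $6n$ steps. It preserves $\sigma$, and by \eqref{eq:trans} it stays inside $P(h)$.
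\end{proof}

\appendix

\section{Optimality of the constant}

One might hope to round every label of a hive to its floor or its ceiling, as we do for the parts. This is impossible, already for Littlewood-Richardson coefficients.

\begin{proposition}\label{prop:sharp}
For every integer $M\ge2$ there are an $n$ and a hive $f$, whose type consists of partitions, with the following property. Every integer-valued hive $g$ of the same type satisfies $|g(e)-f(e)|\ge2-\frac2M$ for some edge $e$. Consequently, the constant $2$ in Theorem~\ref{thm:round} cannot be lowered.
\end{proposition}

\begin{proof}
Let $n=2m+1$ with $m$ large, and write $\{x\}=x-\lfloor x\rfloor$. Define $\phi:T\to\R$ by
\begin{gather*}
\phi(a,0)=5(n-a),\qquad\phi(n,b)=5b,\qquad\phi(a,a)=-5\quad(0<a<n),\\
\phi(a,b)=\{a/M\}+\{b/M\}\quad(0<b<a<n).
\end{gather*}
Call the rhombi in \eqref{eq:square} \emph{squares}. The slack of $\phi$ is zero on each square whose vertices are all interior. It is positive on the other squares, because the interior values lie in $[0,2)$. The function $-a^2-b^2$ has slack $0$ on squares and slack $2$ on all other rhombi. So for a large integer $K$, and then a large integer $L$,
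\[
f(a,b)=\phi(a,b)-5n-K(a^2+b^2)+L(a+b)
\]
is a hive whose type $(\beta,\gamma;\lambda)$ consists of partitions.

Let $g$ be an integer-valued hive of this type, and put $u=g-f$. We may assume that all labels of $u$ lie in $[-2,2]$. The rectangle $R=[m+1,2m]\times[1,m]$ consists of interior points, and each of its corners is adjacent to the boundary of $T$. So $|u|\le2$ at the corners of $R$.

On the squares in $R$, the slacks of $u$ equal those of $g$, and so they are nonnegative integers. Their sum is an alternating sum of the values of $u$ at the four corners. Hence at most $8$ of them are nonzero.

The $m-1$ labels of $u$ along the side $b=1$ of $R$ lie in $\Z-\frac1M$. They are at most $2$, and their sum is at least $-4$. For large $m$, more than $8$ of them are therefore positive, and so at least $1-\frac1M$. Choose one whose column of squares in $R$ has only zero slacks. All edges of direction $(1,0)$ in this column have the same label.

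In the same way, the side $a=2m$ gives a row of $R$ in which all edges of direction $(0,1)$ have label at least $1-\frac1M$. In the square where this row meets this column, the edge of direction $(1,1)$ has label at least $2-\frac2M$.

For the last assertion, complete $f$ to a M\"obius hive with $\alpha=0$, $\mu=\gamma$ and $\nu=\beta$. All its parts are integers, so any rounding keeps the type of $f$.
\end{proof}

\end{document}
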